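# Bound State and Exact Edge Exponents of a Mobile Impurity in a Two-Leg Bosonic Ladder

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze, without perturbation theory, the bosonized Hamiltonian of an impurity that moves along and across a two-leg bosonic ladder. For this Hamiltonian the linked cluster expansion predicts that the antisymmetric Green's function switches from a power law to an exponential when the impurity's level splitting exceeds the gap of the bath. We prove that this transition is absent. For every nonzero coupling, transverse tunneling and momentum, the lowest energy in each parity sector lies strictly below the threshold for emitting a gapped boson. At almost every subsonic momentum both Green's functions then have a power-law edge, whose exponent we obtain exactly at arbitrary coupling. At the bottom of either band the exponent is $K_sU^2/4\pi^2u_s^2$, independent of the transverse tunneling. At weak coupling the predicted transition is replaced by a crossover of width $U^{4/3}$, for which we derive the real-time scaling function. At its center, two thirds of the spectral weight belong to the bound state.

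## I. Introduction

An impurity in a quantum bath usually survives as a quasi-particle. One dimension is an exception, because recoil does not remove Anderson's orthogonality catastrophe [1]. The Green's function of a slow impurity in a Tomonaga-Luttinger liquid therefore decays as a power law [2–4]. Effective theories relate the exponent to the impurity dispersion, assuming that a stable dressed particle exists [5,6]. The linked cluster expansion (LCE) gives it at second order in the coupling, and remains in use at finite temperature [7].

A ladder adds a transverse degree of freedom. Earlier studies confined the impurity to one leg [8] or let it tunnel between decoupled chains [9]. Kamar, Kantian and Giamarchi (KKG) [10] allowed both the impurity and the bath to tunnel, so that the antisymmetric bath mode has a gap $\Delta$. At zero momentum their LCE gives a symmetric Green's function decaying as $t^{-\alpha}$, with

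$$\alpha=\frac{K_sU^2}{4\pi^2u_s^2}. \tag{1}$$

The antisymmetric one follows the same law for $2t_{\perp\rm imp}<\Delta$ and decays exponentially for $2t_{\perp\rm imp}>\Delta$.

Related problems give reason to doubt such a sharp change, since a one-dimensional band edge tends to bind. This happens for the optical polaron [11], for static and moving emitters in the rotating-wave approximation [12,13], and for the static massive spin-boson model at any coupling [14]. These works have no gapless mode. In the ladder, binding has to coexist with recoil and with an infinite cloud of phonons.

In this work we show that it does, and we determine the resulting edge singularity in both sectors. The results are theorems about the effective Hamiltonian to which KKG applied the LCE. They are not statements about the lattice model.

Section II defines the model and the observables. Section III gives the bound state and the exact exponents, and Sec. IV the weak-coupling crossover. Section V compares these results with Ref. [10] and states their limits. Section VI concludes. The longer proofs are in the appendices.

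## II. Mobile impurity in a two-leg bosonic ladder

### A. Model

We keep forward scattering and treat the gapped mode as harmonic, as in Ref. [10]:

$$H=\frac{P_X^2}{2M}-J\sigma_x+H_s+H_a-\frac{U}{\sqrt2\,\pi}\big[\nabla\phi_s(X)+\sigma_z\nabla\phi_a(X)\big].$$

Here $X$ is the position of the impurity, $\sigma_z$ its leg, and $J=t_{\perp\rm imp}\ge0$. The quanta $b_q$ of $H_s$ are phonons, with $\omega_s(q)=u_s|q|$. The quanta $a_k$ of $H_a$, which we call magnons, have $\omega_a(k)=\sqrt{\Delta^2+u_a^2k^2}$. Our $\Delta>0$ is the $\tilde\Delta$ of Ref. [10].

The total momentum $p$ and the parity $\eta=\sigma_x(-1)^{N_a}$ are conserved, where $N_a$ counts magnons. In the frame of the impurity, with suitable phases for the modes, each sector is described by

$$H_\eta(p)=\frac{(p-P)^2}{2M}-\eta J(-1)^{N_a}+\int\!\omega_s\,b_q^\dagger b_q\,dq+\int\!\omega_a\,a_k^\dagger a_k\,dk-\int\! f\,(b_q+b_q^\dagger)\,dq-\int\! g\,(a_k+a_k^\dagger)\,dk. \tag{2}$$

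The operator $P$ is the momentum of the bath. The vertices $f,g\ge0$ are

$$f(q)^2=\frac{U^2K_s}{8\pi^2}|q|\,e^{-|q|/q_c},\qquad g(k)^2=\frac{U^2K_a}{8\pi^2u_a}\,\omega_a(k)\,e^{-|k|/k_c}. \tag{3}$$

They are those of Ref. [10], except that the cutoff used there for $f$ is also applied to $g$, so that the energy is bounded below. The cutoffs $q_c,k_c>0$ are arbitrary unless stated otherwise. Throughout, $U\ne0$.

### B. Observables

With $\Omega$ the ground state of the bath, the symmetric ($\eta=+$) and antisymmetric ($\eta=-$) Green's functions are

$$G_\eta(p,t)=\langle\Omega,e^{-itH_\eta(p)}\Omega\rangle .$$

Let $E_\eta(p)$ be the bottom of the spectrum of $H_\eta(p)$. It is even, bounded below, and tends to infinity with $|p|$. The function $E_\eta(p)-p^2/2M$ is concave, being an infimum of affine functions. Moreover

$$E_\eta(p)\le E_\eta(p-q)+u_s|q| . \tag{4}$$

To see this, add to any trial state a phonon whose wave packet concentrates at $q$. All exchange terms vanish in the limit.

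Emitting a magnon reverses the parity of what is left behind. The threshold for this process is

$$T_\eta(p)=\min_k\,[E_{-\eta}(p-k)+\omega_a(k)].$$

### C. Diagrammatic representation

We use two standard tools [15]. The first is the pair of pull-through identities

$$b_qH_\eta(p)=[H_\eta(p-q)+\omega_s(q)]\,b_q-f(q),\qquad a_kH_\eta(p)=[H_{-\eta}(p-k)+\omega_a(k)]\,a_k-g(k). \tag{5}$$

The second is positivity. Let $j$ label the modes of both species, with momentum $k_j$, frequency $\omega_j$, annihilator $b_j$ and vertex $w_j$ (equal to $f$ or $g$). The Dyson series reads

$$G_\eta(p,-i\tau)=\sum_n\frac1{n!}\int\prod_{i=1}^n w_{j_i}^2e^{-\omega_{j_i}(t_i-s_i)}\,dj_i\,ds_i\,dt_i\;\exp\Big\{-\!\int_0^\tau\!\Big[\frac{(p-P(t))^2}{2M}-\eta J(-1)^{N_a(t)}\Big]dt\Big\}. \tag{6}$$

Here $0<s_i<t_i<\tau$, and $P(t)$, $N_a(t)$ refer to the lines present at time $t$. Every term is positive **for both parities**. The same is true of matrix elements between nonnegative Fock wave functions.

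In particular $e^{-H_\eta(p)}\Omega$ is strictly positive. The vectors dominated by a multiple of it are dense, so $E_\eta(p)=-\lim_{\tau\to\infty}\tau^{-1}\ln G_\eta(p,-i\tau)$.

## III. Analytical solution at arbitrary coupling

### A. Bound state

**Theorem 1.** *For all $U\ne0$, $J\geq0$, $p$ and $\eta$, one has $E_\eta(p)<T_\eta(p)$.*

A magnon in a wave packet of momentum width $\delta$ gains an exchange energy of order $\delta$ and pays less than that in kinetic energy. This is the mechanism of Refs. [11,14]. Here it must be applied without a ground state, since the phonons need not allow one.

*Proof.* Call $(\eta,p)$ unbound if $E_\eta(p)\ge T_\eta(p)$. Suppose that unbound pairs exist, and choose one whose energy exceeds the infimum over such pairs by less than $\Delta$. Let $k_0$ attain $T=T_\eta(p)$, and put $p'=p-k_0$, $H'=H_{-\eta}(p')$ and $E'=E_{-\eta}(p')$.

Since $E'\le E_\eta(p)-\Delta$, the pair $(-\eta,p')$ is not unbound. Hence $R_k=[H_\eta(p'-k)+\omega_a(k)-E']^{-1}$ is positive and bounded uniformly in $k$.

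Take a unit vector $\psi$ in the spectral subspace $H'\le E'+\epsilon$, with $\epsilon\leq1$. On this subspace $N_a$ and $P^2$ are bounded. Equation (5) gives

$$a_k\psi=g(k)R_k\psi+R_ka_k(H'-E')\psi , \tag{7}$$

and the last term is $O(\epsilon)$ in $L^2(dk)$.

Let $h=(2\delta)^{-1/2}$ on $|k-k_0|<\delta$ and $h=0$ elsewhere. Set $\Phi=a^\dagger(h)\psi$. The adjoint of (5) gives, in the sense of forms,

$$[H_\eta(p)-T]\Phi=a^\dagger(h)(H'-E')\psi+a^\dagger(h_2)\psi+a^\dagger(h_1)\psi_1-(g,h)\,\psi ,$$

where $h_1=(k-k_0)h$, $|h_2|\le C\delta^2h$ and $\psi_1=[\omega_a'(k_0)-(p'-P)/M]\psi$. Take the scalar product with $\Phi$.

- The first two terms give $O(\epsilon)$ and $O(\delta^2)$.
- Since $(h,h_1)=0$, the third gives $\langle a(h_1)\psi,a(h)\psi_1\rangle$. By (7), $\|a(h_1)\psi\|=O(\delta^{3/2}+\epsilon)$. Also $\|a(h)\psi_1\|\le\|N_a^{1/2}\psi_1\|\le C$.
- By (7), the fourth gives $-(g,h)\int hg\,\langle\psi,R_k\psi\rangle\,dk+O(\epsilon)$. Jensen's inequality gives $\langle\psi,R_k\psi\rangle\ge\langle\psi,R_k^{-1}\psi\rangle^{-1}\ge c$, and $(g,h)^2\ge c\delta$.

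Thus $\langle\Phi,[H_\eta(p)-T]\Phi\rangle\le-c\delta+C\delta^{3/2}+C\epsilon$. This is negative for small $\delta$ and smaller $\epsilon$, so $E_\eta(p)<T$, a contradiction. ∎

### B. Green's function at finite momentum

Call $p$ *regular* in the sector $\eta$ if, for some $|v|<\min(u_s,u_a)$ and some $C$,

$$E_\eta(p+k)\ge E_\eta(p)+vk-Ck^2\quad\text{for small }k .$$

By concavity of $E_\eta-p^2/2M$, one then has $v=E_\eta'(p)$. A concave function is twice differentiable almost everywhere. Hence almost every $p$ with $|E'_\eta(p)|<\min(u_s,u_a)$ is regular. Every local minimum of $E_\eta$ is also regular, with $v=0$.

**Theorem 2.** *Let $U\ne0$ and $J\geq0$ be arbitrary, and let $p$ be regular in the sector $\eta$. There is a constant $0<Z<\infty$ such that, as $\tau\to\infty$,*

$$G_\eta(p,-i\tau)=Z\,e^{-E_\eta(p)\tau}\,\tau^{-\alpha_\eta(p)}\big[1+O(\tau^{-1/5})\big],\qquad \alpha_\eta(p)=\alpha\,\frac{1+v^2/u_s^2}{(1-v^2/u_s^2)^2}. \tag{8}$$

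The proof is in Appendix A. The form of $\alpha_\eta(p)$ is what the Bloch–Nordsieck argument [16] and the effective theories [5,6] predict for a stable particle of velocity $v$. Theorem 2 establishes it for (2), including the antisymmetric sector above the threshold $2J=\Delta$.

Write $E$ and $\alpha_p$ for $E_\eta(p)$ and $\alpha_\eta(p)$. By Karamata's Tauberian theorem [17], the spectral weight of $G_\eta$ in $[E,E+\epsilon]$ behaves as $Z\epsilon^{\alpha_p}/\Gamma(1+\alpha_p)$ when $\epsilon\to0$. Integrating the rescaled spectral measure against the Fourier transform of any $\varphi\in C_c^\infty(0,\infty)$ gives

$$\lim_{t\to\infty}t^{\alpha_p}\!\int\varphi(s)\,e^{iEts}\,G_\eta(p,ts)\,ds=Z\!\int\varphi(s)\,(is)^{-\alpha_p}ds. \tag{9}$$

In particular $\limsup_{t\to\infty}t^{\alpha_p}|G_\eta(p,t)|\ge Z>0$.

### C. Zero momentum regime

**Corollary.** *At a global minimum of $E_\eta$ the exponent is exactly (1), for all $U\ne0$, $J$ and $M$. The point $p=0$ is always a global minimum of $E_+$. It is a global minimum of $E_-$ whenever $k_c\le\Delta/u_a$.*

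*Proof.* The first statement is Theorem 2 with $v=0$. For the others we use a path-integral version of Gross's argument [18].

Write the kinetic factor in (6) as $\mathbb E\exp[i\int(p-P(t))\,dX_t]$, where $X_t$ is a Brownian motion of variance $t/M$. The momentum integrals produce the real kernels

$$W_{s}(x,t)=\int f^2e^{-\omega_st}\cos qx\,dq,\qquad W_{a}(x,t)=\int g^2e^{-\omega_at}\cos kx\,dk .$$

The phonon lines exponentiate to a real action $S[X]$, so that

$$G_\eta(p,-i\tau)=\mathbb E\big[e^{ipX_\tau}e^{S[X]}\mathcal M_\eta[X]\big].$$

Here $\mathcal M_\eta$ is the sum over magnon lines, with weight $\prod_iW_a(X_{t_i}-X_{s_i},t_i-s_i)\,e^{\eta J\int(-1)^{N_a}}$. If $\mathcal M_\eta\ge0$, then $G_\eta(p,-i\tau)\le G_\eta(0,-i\tau)$, and hence $E_\eta(p)\ge E_\eta(0)$.

For $\eta=+$, let $\sigma_t=\pm1$ flip at rate $J$. Then $\mathcal M_+=e^{J\tau}\,\mathbb E_\sigma\exp\int_{s<t}\sigma_s\sigma_tW_a>0$.

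For $\eta=-$, it suffices that $W_a\ge0$. With $y=u_a|k|/\Delta$ and $\lambda=\Delta/u_ak_c\ge1$, one has $g^2\propto\sqrt{1+y^2}\,e^{-\lambda y}$. Its second derivative has the sign of $\lambda^2(1+y^2)-2\lambda y+(1+y^2)^{-1}$, which is positive. By Pólya's criterion [17], $g^2$ has a nonnegative Fourier transform. So does $e^{-t\omega_a}$, which is a mixture of Gaussians. Therefore $W_a\ge0$. ∎

## IV. Crossover at weak coupling

We now resolve the neighborhood of $2J=\Delta$, at $p=0$ and for any cutoffs. Define a reduced mass, an energy scale and a detuning by

$$\frac1{m_r}=\frac1M+\frac{u_a^2}{\Delta},\qquad\gamma=\big[2\pi^2m_r\,g(0)^4\big]^{1/3}\propto|U|^{4/3},\qquad d=\frac{2J-\Delta}{\gamma}.$$

Let $x$ be the positive root of $x^3+dx=1$.

**Theorem 3.** *Let $U\to0$ at fixed $d$. Then $T_-(0)-E_-(0)=\gamma\,[x^2+o(1)]$, and, uniformly for bounded $s=\gamma t$,*

$$e^{i(\Delta-J)t}G_-(0,t)\longrightarrow\frac{2x^3}{2x^3+1}\,e^{ix^2s}+\frac1\pi\int_0^\infty\frac{\sqrt\epsilon\;e^{-i\epsilon s}}{1+\epsilon(\epsilon-d)^2}\,d\epsilon . \tag{10}$$

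The proof is in Appendix B. The right-hand side is the fractional-decay function known from photonic band edges [12]. The theorem shows that it survives the phonons and the counter-rotating terms, and that recoil enters only through $m_r$.

The weight of the first term tends to $1$ for $d\to-\infty$, equals $2/3$ at $d=0$, and behaves as $2/d^3$ for $d\to+\infty$. It is smooth in $d$ and never vanishes.

## V. Discussion

For $d\gg1$, the continuum in (10) is close to a Lorentzian. It produces an exponential decay with rate

$$\gamma d^{-1/2}=\pi g(0)^2\sqrt{\frac{2m_r}{2J-\Delta}},$$

which is the near-threshold form of the KKG rate. That rate diverges at $2J=\Delta$, whereas (10) stays smooth. The exponential regime ends once the amplitude has fallen to order $d^{-3}$. Far above threshold this level is very small, so our results are compatible with the exponential decay seen numerically in Ref. [10] at $t_{\perp\rm imp}=3$.

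The two sectors differ in their momentum dependence. As $U\to0$, $E_\eta$ converges locally uniformly to its noninteracting value. By concavity its slope converges too, wherever the limit is differentiable. At small $p$ the velocity in (8) thus tends to $p/M$ in the symmetric sector, and also in the antisymmetric sector if $2J<\Delta$. If $2J>\Delta$, the antisymmetric edge belongs to an impurity–magnon pair, and

$$\frac{\alpha_-(p)}{\alpha}\simeq1+\frac{3p^2}{u_s^2\,(M+\Delta/u_a^2)^2}.$$

KKG found numerically that at $U=\infty$ the symmetric exponent grows with $t_{\perp\rm imp}$. The Corollary shows that no order of perturbation theory in (2) can produce this dependence. Its explanation requires ingredients absent from (2).

The results have three limits.

1. **Model.** The Hamiltonian (2) omits backscattering and the anharmonic terms of the bath, including the dependence of the gap on the density. These terms add an impurity–magnon interaction, which could weaken or remove the binding in a lattice ladder.
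2. **Real time.** The long-time power law is proved pointwise in imaginary time, but only in the averaged sense (9) in real time.
3. **Zero momentum.** For $k_c>\Delta/u_a$ we have not proved that $p=0$ itself is regular in the antisymmetric sector. Theorem 2 still applies at the band minimum and at almost every subsonic momentum. Theorems 1 and 3 are unaffected.

## VI. Conclusion and perspectives

In the bosonized ladder, the transverse tunneling of the impurity does not drive a transition in the long-time Green's function. The antisymmetric state binds for every value of the tunneling, and both sectors have power-law edges governed by the single formula (8). The tunneling controls how much weight the antisymmetric edge carries, through a crossover of width $U^{4/3}$.

Bosonic ladders [19] and impurities in one-dimensional gases [20] have both been realized with cold atoms. The most accessible signature would be the plateau $|G_-|\simeq2/3$ at $2t_{\perp\rm imp}\simeq\Delta$. Including the magnon–phonon coupling, and adding more legs, are the natural next steps.

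## Appendix A: Proof of Theorem 2

We remove the phonons with $|q|\le\kappa$, show that the remaining system has a gap of order $\kappa$, and then restore them using the positivity of (6).

Infrared cutoffs and dressing go back to Ref. [15]. The compactness step adapts Ref. [21], and the use of an energy inequality to control the velocity follows Ref. [22]. Poisson representations of polaron expansions appear in Refs. [23,24]. Below, the constants $c,C>0$ depend on the model and on $p$, but not on $\kappa$, which is always small.

### 1. Infrared cutoff

Put $\mathcal H(k)=H_\eta(p+k)-vk$, $e(k)=\inf\operatorname{spec}\mathcal H(k)$ and $E=e(0)$. Define

$$\tilde\omega_j=\omega_j-vk_j,\qquad F_j=w_j/\tilde\omega_j,\qquad B_j=b_j-F_j,\qquad\bar p=p-Mv .$$

Since $|v|<\min(u_s,u_a)$, the frequency $\tilde\omega_j$ is comparable to $\omega_j$. Completing squares gives

$$\mathcal H(k)=\int\tilde\omega_jB_j^\dagger B_j\,dj+V(k),\qquad V(k)=\frac{(\bar p+k-P)^2}{2M}-\eta J(-1)^{N_a}+\text{const}. \tag{A1}$$

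Thus $e$ is bounded below. For some $\vartheta\in(0,1)$ and all $k,q$,

$$e(k)\ge E-Ck^2,\qquad e(-q)\ge E-\vartheta\,\tilde\omega_s(q). \tag{A2}$$

The first bound follows from regularity and boundedness below. So does the second, for small and for large $|q|$. For intermediate $|q|$, use that $e(-q)+\tilde\omega_s(q)=E_\eta(p-q)+u_s|q|$ is nondecreasing in $|q|$ on each half-line, by (4).

Call the phonons with $|q|\le\kappa$ soft, and all other modes hard. Let $\mathcal H_\kappa(k)$ be (A1) with the soft modes deleted and the same constant. Let $e_\kappa(k)$ be the bottom of its spectrum, $\mathcal H_\kappa=\mathcal H_\kappa(0)$ and $E_\kappa=e_\kappa(0)$. If $Q$ and $\Theta$ denote the total momentum and total $\tilde\omega$ of the soft phonons, then

$$\mathcal H(k)=\mathcal H_\kappa(k-Q)+\int_{\rm soft}\tilde\omega\,B_q^\dagger B_q\,dq . \tag{A3}$$

Trial states without soft phonons give

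$$e_\kappa(k)\ge e(k)-\delta_\kappa,\qquad\delta_\kappa=\int_{\rm soft}f^2/\tilde\omega\;dq=O(\kappa). \tag{A4}$$

**Lemma 1.** *$e_\kappa(k)\ge E-C(k^2+\kappa^2)$ for all $k$, and $|E_\kappa-E|\le C\kappa^2$.*

*Proof.* Put the soft modes in the coherent state of amplitude $F$ on $\kappa^2<|q|\le\kappa$. Then $Q$ has mean $m=O(\kappa)$ and variance $O(\kappa^2)$, and the last term of (A3) has mean $O(\kappa^2)$. Hence $e(k+m)\le e_\kappa(k)+C\kappa^2$, and (A2) gives the first claim.

It remains to bound $E_\kappa$ from above. Take a unit vector $\psi$ with $\|(\mathcal H(0)-E)\psi\|\le\kappa^2$. Let $\mathcal H^0=\mathcal H_\kappa(-Q)+\delta_\kappa+\Theta$, which is $\mathcal H(0)$ without the soft vertex. It commutes with $\Theta$. By (A2), (A4) and $\tilde\omega_s(Q)\le\Theta$, we have $\mathcal H^0-E\ge(1-\vartheta)\Theta$. The standard bound on the soft vertex then gives

$$(1-\vartheta)\|\Theta\psi\|\le\|(\mathcal H^0-E)\psi\|\le C\kappa+C\kappa^{1/2}\|\Theta\psi\|^{1/2}.$$

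Thus $\|Q\psi\|\le C\|\Theta\psi\|\le C\kappa$. Concavity of $e_\kappa(k)-k^2/2M$ and the first claim imply

$$e_\kappa(k)\ge\tfrac12[E_\kappa+e_\kappa(2k)]-\frac{k^2}{2M}\ge\tfrac12(E_\kappa+E)-C(k^2+\kappa^2).$$

By (A3), $E+\kappa^2\ge\langle\psi,e_\kappa(-Q)\psi\rangle\ge\frac12(E_\kappa+E)-C\kappa^2$. ∎

For a hard mode $j$, define

$$R_j^{-1}=\mathcal H^j_\kappa(-k_j)+\tilde\omega_j-E_\kappa,$$

where the superscript means that $\eta$ is reversed if $j$ is a magnon. Then

$$R_j^{-1}\ge c\,\tilde\omega_j\ge2c_1\kappa \tag{A5}$$

for some $c_1>0$. For phonons of small momentum this follows from Lemma 1, and for the other phonons from (A2) and (A4). For magnons it follows from $R_j^{-1}\ge\tilde\omega_j-C$ and $R_j^{-1}\ge T_\eta(p)-E-C\kappa$. **This is where Theorem 1 is used.**

### 2. Gap of the cutoff Hamiltonian

**Lemma 2.** *The spectral projection $\Pi_\kappa$ of $\mathcal H_\kappa$ on $[E_\kappa,E_\kappa+c_1\kappa]$ has rank one.*

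*Proof. Step 1: a limiting problem.* Divide each hard wave function by that of the coherent state of amplitude $F$. This identifies the hard Fock space with $L^2$ of a Poisson process of intensity $F_j^2\,dj$, and

$$B_j\psi(\xi)=F_j\,[\psi(\xi\cup j)-\psi(\xi)].$$

All these spaces embed in $L^2(\mathbb P)$, where $\mathbb P$ is the Poisson law on all modes, as functions that do not depend on the soft phonons. By the chaos decomposition [25], $L^2(\mathbb P)$ is a Fock space with annihilators $B_j$. The sum defining $P$ converges almost surely, and $\|Q\|_{L^2(\mathbb P)}=O(\kappa)$. On $L^2(\mathbb P)$, consider the form

$$\mathcal E(\psi)=\int\tilde\omega_j\|B_j\psi\|^2dj+\langle\psi,V(0)\psi\rangle .$$

We claim that $\mathcal E(\psi)\ge E\|\psi\|^2$. Let $\psi_\kappa$ be the conditional expectation of $\psi$ given the hard modes, so that $\psi_\kappa\to\psi$. Conditioning lowers the first term of $\mathcal E$. By conditional Cauchy–Schwarz,

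$$\|(\bar p-P+Q)\psi_\kappa\|\le\|(\bar p-P)\psi\|+C\kappa\|\psi\| .$$

Hence $\mathcal E(\psi)\ge\limsup\langle\psi_\kappa,\mathcal H_\kappa\psi_\kappa\rangle\ge E\|\psi\|^2$, by Lemma 1.

Equality holds on a space of dimension at most one. Indeed, the first term of $\mathcal E$ generates a stationary process in which bosons die at rate $\tilde\omega_j$ and are born with intensity $\tilde\omega_jF_j^2$. This process is ergodic, since only constants are annihilated by all $B_j$. The potential is bounded below and integrable, so its Feynman–Kac weight is almost surely positive. The semigroup of $\mathcal E$ is therefore positivity preserving and ergodic, and the Perron–Frobenius theorem [26] applies.

*Step 2: number of dressed bosons.* Let $\psi$ be a unit vector in the range of $\Pi_\kappa$. For hard $j$, Eq. (5) gives

$$B_j\psi=S_j\psi+R_jB_j(\mathcal H_\kappa-E_\kappa)\psi,\qquad S_j=F_jR_j\big[\mathcal H_\kappa-\mathcal H_\kappa^j(-k_j)\big]. \tag{A6}$$

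Put $\hat v=(\bar p-P)/M$, so that $\|\hat v\,\Pi_\kappa\|\le C$. The bracket in (A6) equals $k_j\hat v-k_j^2/2M$, plus a bounded term for magnons. Away from the phonon point $q=0$, Eq. (A5) thus gives $\|S_j\Pi_\kappa\|\le CF_j(1+k_j^2)$.

For a phonon of small momentum $|q|>\kappa$, put $A=\mathcal H_\kappa-E_\kappa+|q|$. Lemma 1 at $k=\mp|q|^{1/2}$ gives $\pm\hat v\le C|q|^{-1/2}A$. It follows that $R_q^{-1}\ge cA$, and that

$$\|R_q\hat v\psi\|\le C\,\|R_q^{1/2}\|\,\|A^{-1/2}\hat vA^{-1/2}\|\,\|A^{1/2}\psi\|\le C|q|^{-1/2}.$$

Since $F_q\le C|q|^{-1/2}$, we get $\|S_q\Pi_\kappa\|\le C$. Altogether $\|S_j\Pi_\kappa\|\le s_j$, with $s\in L^2(dj)$ independent of $\kappa$.

For a set $Y$ of modes, let $n(Y)^2=\sup_\psi\int_Y\|B_j\psi\|^2dj$, the supremum being over the same unit vectors. It is finite at fixed $\kappa$. The vector $(\mathcal H_\kappa-E_\kappa)\psi$ lies in the range of $\Pi_\kappa$ and has norm at most $c_1\kappa$. So (A5) and (A6) give $n(Y)\le\|s1_Y\|+n(Y)/2$, that is,

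$$n(Y)\le2\|s1_Y\|. \tag{A7}$$

*Step 3: compactness.* By (A7), the mean number of $B$-quanta is bounded. It is also uniformly small outside a suitable compact set of modes that avoids $q=0$. On that set the last term of (A6) is $O(\kappa)$ in $L^2(dj)$. By the resolvent identity, $j\mapsto S_j\Pi_\kappa$ is norm continuous there, uniformly in $\kappa$.

Given $\epsilon>0$, there is therefore a finite-dimensional space of step functions such that, for small $\kappa$, the mean number of quanta orthogonal to it is below $\epsilon$. Truncating the total number as well places $\psi$ within $O(\sqrt\epsilon)$ of a fixed finite-dimensional subspace. Hence any sequence of such vectors with $\kappa\to0$ has a strongly convergent subsequence in $L^2(\mathbb P)$.

Suppose the rank were at least two along a sequence $\kappa\to0$. Orthonormal pairs would then converge, along a subsequence, to an orthonormal pair. By lower semicontinuity of the first term of $\mathcal E$, Fatou's lemma for the second, and Lemma 1, both limits would satisfy $\mathcal E\le E$. This contradicts Step 1. ∎

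We return to the original Fock space. By positivity, the normalized ground state $\Psi_\kappa$ of $\mathcal H_\kappa$ can be taken nonnegative. Since $e^{-t\mathcal H_\kappa}\Omega$ is strictly positive, $\langle\Omega,\Psi_\kappa\rangle>0$.

### 3. Restoring the soft phonons

Set $\tau=\kappa^{-11/10}$. Let $\chi\ge0$ be a unit vector with no phonon in $|q|\le\kappa$. For $0\le\kappa'\le\kappa$, define $\mathcal G_{\kappa'}=\langle\chi,e^{-\tau(\mathcal H_{\kappa'}-E)}\chi\rangle$, with $\mathcal H_0=\mathcal H(0)$.

**Lemma 3.** *If $\mathcal G_\kappa\ge\exp(-\kappa^{-1/10})$, then, uniformly in $\chi$ and $\kappa'$,*

$$\mathcal G_{\kappa'}=\mathcal G_\kappa\,\exp\Big[-\int_{\kappa'<|q|\le\kappa}F_q^2\,(1-e^{-\tilde\omega\tau})\,dq\Big]\,\big[1+O(\kappa^{1/4})\big]. \tag{A8}$$

*Proof.* For a piecewise constant function $k(t)$, let

$$\mathcal U[k]=\Big\langle\chi,\;\mathrm T\exp\Big\{-\!\int_0^\tau[\mathcal H_\kappa(k(t))-E]\,dt\Big\}\chi\Big\rangle ,$$

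so that $\mathcal U[0]=\mathcal G_\kappa$. Expand in the vertex of the shell $\kappa'<|q|\le\kappa$. Its lines $(q,s,t)$ form a Poisson process of intensity $f^2e^{-\tilde\omega(t-s)}dq\,ds\,dt$. The total mass is

$$\tau(\delta_\kappa-\delta_{\kappa'})-\int F_q^2(1-e^{-\tilde\omega\tau})\,dq .$$

The first term cancels the constant in (A3). Hence $\mathcal G_{\kappa'}$ equals the exponential in (A8) times $\mathbb E\,\mathcal U[-Q]$, where $Q(t)$ is the momentum of the shell lines present at time $t$. We must show that $\mathbb E\,\mathcal U[-Q]/\mathcal U[0]=1+O(\kappa^{1/4})$.

The hard diagrams contributing to $\mathcal U[0]$ are positive, and so define a probability measure $\langle\cdot\rangle$. In terms of it,

$$\frac{\mathcal U[k]}{\mathcal U[0]}=e^{-\int k^2dt/2M}\,\langle e^{Y}\rangle,\qquad Y=-\int k(t)\,\hat v(t)\,dt .$$

Bounding each propagator by its norm, Lemma 1 gives $\mathcal U[\lambda k]\le\exp(C\lambda^2\int k^2+C\kappa^2\tau)$. Therefore, for all real $\lambda$,

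$$\ln\langle e^{\lambda Y}\rangle\le2\kappa^{-1/10}+C\lambda^2\!\int k^2dt .$$

For $\lambda\ge1$ we have $\langle e^{\pm Y}\rangle\le\langle e^{\pm\lambda Y}\rangle^{1/\lambda}$. Also $\langle e^Y\rangle\langle e^{-Y}\rangle\ge1$. These give the two-sided estimate

$$\Big|\ln\frac{\mathcal U[k]}{\mathcal U[0]}\Big|\le\frac{2\kappa^{-1/10}}{\lambda}+C\lambda\!\int k^2dt . \tag{A9}$$

Let $n$ be the number of shell lines and $\Sigma=\sum_i\tilde\omega_s(q_i)(t_i-s_i)$. On the event $n+\Sigma\le\kappa^{-1/5}$,

$$\int Q^2dt\le Cn\kappa\Sigma\le C\kappa^{3/5}.$$

With $\lambda=\kappa^{-7/20}$, the right side of (A9) is then $O(\kappa^{1/4})$.

Outside this event we use $\mathcal U[-Q]\le e^{\vartheta\Sigma+C\kappa\tau}$, which follows from (A2) and (A4). With $\beta=(1-\vartheta)/2$, the exponential formula for Poisson processes gives

$$\mathbb E\,e^{\vartheta\Sigma+\beta(n+\Sigma)}\le\exp\big(e^\beta\tau\delta_\kappa/\beta\big)\le e^{C\kappa\tau}.$$

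The probability of the complementary event, and its contribution to the ratio, are thus both at most $\exp(C\kappa^{-1/10}-\beta\kappa^{-1/5})$. ∎

### 4. Long-time limit

Define

$$z_\chi(\kappa)=\langle\chi,\Psi_\kappa\rangle^2,\qquad y_\chi(\kappa)=z_\chi(\kappa)\exp\int_{|q|>\kappa}F_q^2\,dq .$$

For $\kappa/2\le\kappa'\le\kappa$, Lemmas 1 and 2 give

$$\mathcal G_{\kappa'}=\big[z_\chi(\kappa')+O(e^{-c\kappa^{-1/10}})\big]\big[1+O(\kappa^{9/10})\big].$$

Suppose that

$$z_\chi(\kappa)\ge\exp(-\kappa^{-1/20}). \tag{A10}$$

Then Lemma 3 applies and yields $y_\chi(\kappa')=y_\chi(\kappa)[1+O(\kappa^{1/4})]$. In particular $z_\chi(\kappa/2)\ge c\,z_\chi(\kappa)$. So (A10) propagates from $\kappa$ to $\kappa/2$, provided $\kappa\le\kappa_0$, where $\kappa_0$ does not depend on $\chi$. The errors are summable over dyadic scales. Thus $y_\chi(\kappa)$ tends to a finite, strictly positive limit $y_\chi(0)$, with relative error $O(\kappa^{1/4})$.

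To start the iteration, take $\chi\propto e^{-t\mathcal H_{\kappa_0}}\Omega$, with $t$ so large that $z_\chi(\kappa_0)\ge1/2$. Then $z_\chi(\kappa)$ is bounded below by a power of $\kappa$. Dropping all diagrams with phonons below $\kappa_0$ gives $e^{-t\mathcal H_\kappa}\Omega\ge c\chi$ pointwise. Hence

$$\langle\Omega,\Psi_\kappa\rangle=e^{tE_\kappa}\langle e^{-t\mathcal H_\kappa}\Omega,\Psi_\kappa\rangle\ge c\,\langle\chi,\Psi_\kappa\rangle .$$

So $\Omega$ itself satisfies (A10) for small $\kappa$, and $0<y_\Omega(0)<\infty$.

Finally, apply Lemma 3 with $\chi=\Omega$ and $\kappa'=0$. The integral of $F_q^2e^{-\tilde\omega\tau}$ over $|q|>\kappa$ is exponentially small in $\kappa\tau$, so

$$e^{E\tau}G_\eta(p,-i\tau)=y_\Omega(0)\exp\Big[-\int F_q^2(1-e^{-\tilde\omega\tau})\,dq\Big]\big[1+O(\tau^{-5/22})\big].$$

For $\pm q>0$ one has $F_q^2=\alpha\,e^{-|q|/q_c}/[2|q|(1\mp v/u_s)^2]$. By Frullani's integral the exponential equals

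$$\prod_\pm\big[1+(u_s\mp v)\,q_c\tau\big]^{-\alpha/[2(1\mp v/u_s)^2]} .$$

This proves (8). ∎

## Appendix B: Proof of Theorem 3

Write $H_-(0)-(\Delta-J)=H_F+W$. The operator $H_F$ contains the diagonal terms and the part of the magnon vertex that connects $N_a=0$ with $N_a=1$. The operator $W$ contains the phonon vertex and the rest of the magnon vertex.

The operator $H_F$ conserves the phonon configuration. Let $\Theta$ and $Q$ now be the energy and momentum of all phonons. On $N_a\le1$, $H_F-\Theta$ describes a level $\gamma d+Q^2/2M$ coupled to a continuum. Its self-energy at energy $-\gamma\zeta$ is

$$\Sigma_Q(\zeta)=\int\frac{g(k)^2\,dk}{(Q+k)^2/2M+\omega_a(k)-\Delta+\gamma\zeta}.$$

Dropping the recoil term shows that $\Sigma_Q(\zeta)\le C\gamma$ for $\zeta\ge1$ and all $Q$. On $N_a\ge2$, $H_F\ge\Theta+(N_a-1)\Delta$. For $\zeta$ above a constant $\zeta_0$, therefore,

$$A\equiv H_F+\gamma\zeta\ \ge\ \gamma+\Theta+\tfrac12\Delta N_a\,1_{N_a\ge2}.$$

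It follows that

$$|\langle\psi,W\psi\rangle|\le2\|\psi\|\Big(\|f/\sqrt{\omega_s}\|\,\|\Theta^{1/2}\psi\|+\|g\|\,\|N_a^{1/2}1_{N_a\ge2}\psi\|\Big)\le C|U|\gamma^{-1/2}\langle\psi,A\psi\rangle .$$

Since $|U|\gamma^{-1/2}\propto|U|^{1/3}$,

$$(1-C|U|^{1/3})\,A\le A+W\le(1+C|U|^{1/3})\,A , \tag{B1}$$

and the inverses obey the reciprocal bounds.

Rescaling $k$ by $\sqrt\gamma$ gives, for $Q=o(\sqrt\gamma)$,

$$\Sigma_Q(\zeta)=\pi g(0)^2\sqrt{2m_r/\gamma\zeta}\,[1+o(1)]=\gamma\,\zeta^{-1/2}[1+o(1)].$$

Since $\langle\Omega,A^{-1}\Omega\rangle=[\gamma(d+\zeta)-\Sigma_0(\zeta)]^{-1}$, Eq. (B1) yields, for $\zeta>\zeta_0$,

$$\gamma\,\langle\Omega,(H_F+W+\gamma\zeta)^{-1}\Omega\rangle\longrightarrow\frac1{\zeta+d-\zeta^{-1/2}} .$$

The limit is the Stieltjes transform of a probability measure. That measure has an atom at $-x^2$, of weight $2x^3/(2x^3+1)$, and the density appearing in (10) on $\epsilon>0$. Convergence of Stieltjes transforms on a half-line implies weak convergence of the rescaled spectral measures. By Lévy's continuity theorem [17], their Fourier transforms converge locally uniformly. This is (10).

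For the binding energy, recall that $H_F\ge\Theta-C\gamma$ and $\Theta\ge u_s|Q|$. Only configurations with $Q=O(\gamma)$ can therefore reach the bottom of the spectrum of $H_F$. For these the self-energy has the limit just computed, so the bottom is $-\gamma[x^2+o(1)]$. By (B1) the same holds for $H_F+W$. Finally, the Corollary gives $T_-(0)=E_+(0)+\Delta=\Delta-J+O(U^2)$, and $U^2=o(\gamma)$. ∎
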